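\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\jj}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On solutions with compact spectrum to Klein--Gordon and Schr\"odinger equations with continuous nonlinearity}
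\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the finite energy solutions with compact time spectrum of the nonlinear Schr\"odinger and Klein--Gordon equations. The nonlinearity is any continuous function of at most critical growth that does not vanish identically near zero. Every such solution is a standing or moving solitary wave. Moving waves are absent for analytic, algebraic, and power nonlinearities, but we construct nonlinearities for which they exist.
\end{abstract}

\noindent\textbf{Key words.} Compact spectrum, solitary waves, nonlinear Klein--Gordon equation, nonlinear Schr\"odinger equation, soliton resolution, entire functions of exponential type

\smallskip
\noindent\textbf{AMS subject classifications.} 35B40, 35C08, 35L71, 35Q55, 30D15

\section{Introduction}

This article removes the algebraicity hypothesis from the theorems of Comech \cite{C19,C21} on solutions with compact spectrum. The equations are
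\begin{equation}\label{eqns}
\jj\p_t u=-\Delta u+\alpha(|u|^2)u,
\qquad
-\p_t^2u=-\Delta u+m^2u+\alpha(|u|^2)u,
\end{equation}
where $u:\R^n\times\R\to\C$, $n\ge1$, $m\ge0$, and $\alpha$ is real and continuous with $\alpha(0)=0$. Solutions are understood in the sense of distributions. By a solitary wave we mean a solution
\begin{equation}\label{wave}
u(x,t)=\phi(x-vt)e^{-\jj\omega t},\qquad \phi\in H^1(\R^n),\quad v\in\R^n,\quad\omega\in\R.
\end{equation}
It is a one-frequency wave if $v=0$.

\begin{definition}
A tempered distribution $u$ on $\R^n\times\R$ has \emph{compact spectrum} if its Fourier transform in time, $\tilde u(x,\omega)=\int e^{\jj\omega t}u(x,t)\,dt$, is supported in $\R^n\times I$ for a compact interval $I$.
\end{definition}

The main theorem of \cite{C21} says that a solution $u\in L^\infty(\R,H^1(\R^n))$ with compact spectrum is a one-frequency wave, provided that $\alpha$ has subcritical growth and satisfies an algebraic equation
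\begin{equation}\label{algebraic}
\sum_{j=0}^JM_j(\tau)\big(\tau\alpha(\tau)\big)^j=0,
\qquad \deg M_0>\deg M_j+j\quad(1\le j\le J).
\end{equation}
The earlier article \cite{C19} allows critical growth for a smaller algebraic class. To our knowledge, these are the strongest results available. Condition \eqref{algebraic} excludes irrational powers, all other transcendental functions, and all bounded functions, such as $\tau/(1+\tau)$.

We allow critical growth and replace \eqref{algebraic} by the requirement that $\alpha$ does not vanish identically near $0$. This requirement is necessary. Theorem~\ref{main} gives the following.
\begin{enumerate}
\item Every solution in $L^\infty(\R,H^1(\R^n))$ with compact spectrum has the form \eqref{wave}.
\item The moving ones are precisely the boosts of positive radial $L^2$ solutions of $\Delta Q=\alpha(Q^2)Q$ with compactly supported Fourier transform. (In this item only, we leave out the Klein--Gordon equation with $n=1$, $m=0$.)
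\item There are no moving ones if $\alpha(e^\xi)$ extends holomorphically to a left half-plane.
\end{enumerate}
The third item contains the theorems of \cite{C19,C21} and covers real powers and the saturable and sine-Gordon nonlinearities. The moving waves of the second item exist for suitable $\alpha$ in every dimension, so the first item cannot be strengthened to $v=0$.

The question comes from Komech's approach to soliton resolution \cite{K03,KK07}. There one first shows that limiting trajectories have compact spectrum, and then that compact spectrum forces a solitary wave. Our result carries out the second step for \eqref{eqns} and says nothing about the first. The second step fails in some related models: multifrequency waves exist for fields coupled to several oscillators \cite{KK10} and for nonlinear Dirac equations \cite{C21}.

\begin{remark}
The use of the Titchmarsh theorem in this subject is due to \cite{K03,KK07}. Its combination with unique continuation, which settles the case of time-independent $|u|$, is taken from \cite{C19,C21}. Our starting point is that $|u|^2$ and $|u|^2\alpha(|u|^2)$ are functionally dependent entire functions of $t$, and so have a common right factor under composition. Such factors were studied by Eremenko and Rubel \cite{ER}. The separation of variables in Section~\ref{sect-two} is close in spirit to Mandel's treatment of breathers of the form $F(p(x)\sin\omega t)$ for arbitrary nonlinearities \cite{Mandel}.
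\end{remark}

Section~\ref{sect-entire} contains the function theory. In Section~\ref{sect-pde} we prove that solutions with compact spectrum are bounded, and then classify them. Appendix~\ref{sect-example} constructs the moving waves.

\section{Composition of functions with compact spectrum}\label{sect-entire}

For $g\in\mathscr S'(\R)$ put $\spec g=\supp\tilde g$, so that $\spec e^{-\jj\omega t}=\{\omega\}$. For $\chi\in C_c^\infty(\R)$ put $g_\chi=\chi(\jj\p_t)g$; this is the convolution of $g$ with a Schwartz function.

Let $\cP$ be the space of all $g$ with compact spectrum, and write $a(g)=\min\spec g$, $b(g)=\max\spec g$. By the Paley--Wiener--Schwartz theorem, $\cP$ consists of the entire functions of exponential type that are polynomially bounded on $\R$. The type is $\max(|a(g)|,|b(g)|)$, so it is zero only for polynomials. Let $\cB=\cP\cap L^\infty(\R)$, and let $\cB_I$ be the Banach space of those $g\in\cB$ with $\spec g\subset I$, with the supremum norm. We write $g^*(t)=\overline{g(\bar t)}$ and call $g$ real if $g^*=g$.

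We use four classical results. Below, $M(s,f)$ and $m(s,f)$ are the maximum and minimum of $|f|$ on the circle of radius $s$.
\begin{itemize}
\item (Titchmarsh \cite{T}.) For nonzero $f,g\in\cP$, one has $a(fg)=a(f)+a(g)$ and $b(fg)=b(f)+b(g)$.
\item (Phragm\'en--Lindel\"of and Ahlfors--Heins; see \cite[Chapters 6, 7]{Boas}.) For nonzero $g\in\cB$,
\begin{equation}\label{PL}
|g(t)|\le\|g\|_\infty e^{b(g)\Im t}\quad(\Im t\ge0),
\qquad y^{-1}\log|g(\jj y)|\to b(g)
\end{equation}
as $y\to+\infty$ outside a set of finite logarithmic measure. The same holds in the lower half-plane with $a(g)$.
\item (P\'olya \cite{Polya}.) For nonconstant entire $R,h$, there is $c>0$ with $M(s,R\circ h)\ge M(cM(s/2,h),R)$ for large $s$. If $R\circ h$ has finite order, then $h$ is a polynomial or $R$ has order zero.
\item (Barry \cite{Barry}.) If $R$ has order less than $1/2$, then for some $c>0$ the set of $s$ with $\log m(s,R)>c\log M(s,R)$ has positive lower logarithmic density.
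\end{itemize}
The letter $K$ denotes constants that may change from line to line.

\begin{lemma}\label{sequence}
Let $0\ne g\in\cB$ and $\nu\in\{a(g),b(g)\}$. There are $t_k\in\C$ with $|t_k|\to\infty$ such that $g'(t_k)/g(t_k)\to-\jj\nu$ and $g''(t_k)/g(t_k)\to-\nu^2$.
\end{lemma}

\begin{proof}
Let $\nu=b(g)$ and $N(y)=\sup_{\Im t=y}|g(t)|$. The function $\log N$ is convex, and by \eqref{PL} its slope tends to $\nu$ at $+\infty$. Choose $t_k$ with $\Im t_k=k$ and $|g(t_k)|\ge N(k)/2$. The functions $e^{\jj\nu t}g(t_k+t)/g(t_k)$ are locally bounded in $\C$, and each of their limits is bounded by $2$. By Liouville's theorem they converge to $1$. The case $\nu=a(g)$ is symmetric.
\end{proof}

\begin{lemma}\label{composition}
Let $R$ be transcendental entire, $h$ nonconstant entire, and $R\circ h\in\cP$. Then $h$ is a polynomial of degree $k\in\{1,2\}$, and $R$ has order $1/k$.
\end{lemma}

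\begin{proof}
Since $\log M(s,R)/\log s\to\infty$, P\'olya's inequality shows that $h$ has exponential type zero. Suppose that $R$ has order less than $1/2$. By Barry's theorem there is $N$ such that, for all large $s$, some $s'\in[s,s^N]$ satisfies $m(s',R)\ge M(s,R)^c$. If $t\in\R$ and $|h(t)|=s^N$ is large, then $|h|$ takes the value $s'$ between $0$ and $t$. Hence $M(s,R)^c\le K(1+|t|)^K$. It follows that $h(t)=o(|t|)$ on $\R$, so $h$ is constant, a contradiction.

Thus $R$ has order at least $1/2$, and $h$ is a polynomial by P\'olya's theorem. The order of $R\circ h$ is $1$, and it equals $\deg h$ times the order of $R$.
\end{proof}

Fix a function $w:[0,\infty)\to\R$. Call $r\in\cP$ \emph{admissible} if $r\ge0$ on $\R$, $r$ is not a polynomial, and $w\circ r\in\cP$. Call a family of admissible functions \emph{linked} if any two members are joined by a finite chain of members in which consecutive ranges $r(\R)$ share a nondegenerate interval.

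\begin{theorem}\label{structure}
For a linked family there are real entire functions $R,W$, and for each member $r$ a real entire function $h_r$, such that
\[
r=R\circ h_r,\qquad w\circ r=W\circ h_r.
\]
The set $\Lambda=\bigcup_rh_r(\R)$ is an interval on which $R$ is strictly monotone. The family is of one of the following types.
\begin{itemize}
\item Type $0$: $R$ and $W$ are polynomials, and all $h_r$ belong to $\cP$.
\item Type $k\in\{1,2\}$: $R$ is transcendental, and all $h_r$ are polynomials of degree $k$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the analytic configurations of Weierstrass \cite[\S\S2--3]{Weyl}. Let $\mathscr E$ be the set of irreducible germs of analytic curves in $\C^2$ on which the first coordinate is not constant. Its connected components are Riemann surfaces, and the two coordinates of the base point are holomorphic functions $R,W$ on $\mathscr E$. Any pair $(f,g)$ of holomorphic functions on a domain, with $f$ nonconstant, factors as $(R,W)\circ H$. Here the holomorphic map $H$ sends a point to the germ traced by $(f,g)$ near that point.

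Let $H_r:\C\to\mathscr E$ correspond to $(r,w\circ r)$. If $t\in\R$ and $r'(t)\ne0$, then $w$ is real-analytic near $r(t)$, and
\begin{equation}\label{germ}
H_r(t)\ \text{is the germ of the graph of $w$ over the point $r(t)$}.
\end{equation}
Each $r$ has only countably many critical values. Hence all $H_r$ map into one component $X$. This surface is noncompact and receives a nonconstant holomorphic map from $\C$. By uniformization, $X\cong\C$ or $X\cong\C\setminus\{0\}$.

In the second case, pass to the universal cover. Then $r=R\circ h$ with $R$ periodic, hence of order at least $1$, and $h$ is affine by Lemma~\ref{composition}. If $r(t_1)=r(t_2)$ is a noncritical value and $t_1,t_2\in\R$, then by \eqref{germ} $h(t_1)-h(t_2)$ is a period of $R$. Thus $r'(t_1)=r'(t_2)$, which forces $r$ to be monotone on $\R$. But $r$ has a nonzero period. A real period contradicts monotonicity, and a nonreal period makes $r$ polynomially bounded in $\C$.

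So $X=\C$. Complex conjugation of germs is an antiholomorphic involution of $X$. We choose the coordinate in which it is $s\mapsto\bar s$. Then $R$, $W$, and $h_r:=H_r$ are real. By \eqref{germ}, $R$ takes each noncritical value of $r$ at most once on $h_r(\R)$, so it is strictly monotone there. For consecutive members of a chain, the intervals $h_r(\R)$ share a nondegenerate interval, again by \eqref{germ}. This proves the assertion about $\Lambda$.

If $R$ is transcendental, Lemma~\ref{composition} gives type $1$ or $2$. If $R$ is a polynomial, then $h_r$ is a transcendental element of $\cP$, and the same lemma shows that $W$ is a polynomial.
\end{proof}

We always use the functions $R,W$ given by this construction. Any one member of the family determines them up to a real affine change of the variable.

\begin{lemma}\label{degree}
Let $f,g,h\in\cP$, with $h$ real and transcendental. Suppose that $g^*g=R\circ h$ and $g^*f=P\circ h$, with nonzero polynomials $R,P$ of degrees $d\ge1$ and $e$. Then
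\[
b(f)-b(g)=a(g)-a(f)=\Big(\frac ed-1\Big)\big(b(g)-a(g)\big).
\]
\end{lemma}

\begin{proof}
We have $b(h)=-a(h)>0$ and $\spec g^*=-\spec g$. Factor $R$ and $P$ into linear factors. The Titchmarsh theorem gives $b(g)-a(g)=d\,b(h)$ and $b(f)-a(g)=b(g)-a(f)=e\,b(h)$.
\end{proof}

\section{Compact spectrum solutions to the nonlinear equations}\label{sect-pde}

\begin{assumption}\label{growth}
$\alpha\in C([0,\infty),\R)$ and $\alpha(0)=0$. If $n\ge2$, then $|\alpha(\tau)|\le K(1+\tau^\kappa)$, where $\kappa<\infty$ for $n=2$ and $\kappa\le2/(n-2)$ for $n\ge3$.
\end{assumption}

\begin{assumption}\label{nonlinear}
There is no $\tau_0>0$ such that $\alpha=0$ on $(0,\tau_0)$.
\end{assumption}

Assumption~\ref{nonlinear} cannot be dropped. If it fails, small solutions of the linear equation whose data have Fourier transforms in $C_c^\infty(\R^n\setminus\{0\})$ solve \eqref{eqns} and have compact spectrum. To exclude moving waves we will use one further condition:
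\begin{equation}\label{halfplane}
\text{for some $\xi_0\in\R$, the function $\alpha(e^\xi)$, $\xi<\xi_0$, extends holomorphically to $\Re\xi<\xi_0$.}
\end{equation}

\begin{example}
Condition \eqref{halfplane} holds if $\alpha$ is given near $0$ by a convergent power series in finitely many positive real powers of $\tau$. A continuous algebraic function has such an expansion by Puiseux's theorem. Also, \eqref{algebraic} implies Assumption~\ref{nonlinear}, since $M_0\not\equiv0$.
\end{example}

\begin{example}
Assumption~\ref{nonlinear} and \eqref{halfplane} hold for $\pm\tau^\kappa$ with any real $\kappa>0$, for $\tau\log\tau$, and for the bounded functions
\[
\pm\frac{\tau}{1+\tau},\qquad \pm(1-e^{-\tau}),\qquad\frac{\sin\sqrt\tau}{\sqrt\tau}-1.
\]
\end{example}

From now on, $u\in L^\infty(\R,H^1(\R^n))$ is a solution with $\supp\tilde u\subset\R^n\times I$. We write both equations as
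\begin{equation}\label{L}
Lu=Vu,\qquad L=\Delta+\lambda(\jj\p_t),\qquad V=\alpha(\rho),\qquad\rho=|u|^2,
\end{equation}
where $\lambda(\omega)=\omega$ or $\lambda(\omega)=\omega^2-m^2$. Section~\ref{sect-entire} will be applied with $w(\tau)=\tau\alpha(\tau)$.

\subsection{Regularity}

Each $\p_t^ju$ equals $u_\chi$ for a suitable $\chi$, so it belongs to $L^\infty(\R,H^1)$. For a.e.\ $x$ we have $\int\rho(x,t)(1+t^2)^{-1}dt<\infty$ and $u(x,\cdot)\in\cP$.

\begin{lemma}\label{inclusion}
If Assumption~\ref{growth} holds or $u$ is bounded, then $\spec(Vu)(x,\cdot)\subset\spec u(x,\cdot)$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
The equation $Lu_\chi=(Vu)_\chi$ gives $u_\chi(\cdot,t)\in W^{2,p}_{\rm loc}$ for some $p>1$. Hence $\Delta u_\chi(\cdot,t)=0$ a.e.\ on the zero set of $u_\chi(\cdot,t)$. Using rational $t$, we get $(Vu)_\chi(x,\cdot)=0$ for a.e.\ $x$ such that $u_\chi(x,\cdot)=0$. Apply this to countably many $\chi$, one positive exactly on each bounded open interval with rational endpoints.
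\end{proof}

For subcritical growth, the next statement is contained in \cite{C21}.

\begin{theorem}\label{bounded}
Under Assumption~\ref{growth}, $u\in L^\infty(\R^n\times\R)$.
\end{theorem}

\begin{proof}
For $n=1$ this is the Sobolev embedding. For $n=2$ the equation gives $u\in L^\infty(\R,H^2)$. Let $n\ge3$ and $2^*=2n/(n-2)$.

\emph{Step 1.} We use the splitting of Brezis and Kato \cite{BK}. Put $V_1=V\one_{\{|u|>N\}}$ and $V_2=V-V_1$, so that
\[
u+(1-\Delta)^{-1}V_1u=(1-\Delta)^{-1}\big(1+\lambda(\jj\p_t)-V_2\big)u.
\]
For $2^*\le p<\infty$, the norm of $(1-\Delta)^{-1}V_1$ on $L^p$ is at most $K_p\|V_1\|_{n/2}$. Since $u\in C(\R,L^{2^*})$, this tends to zero as $N\to\infty$, locally uniformly in $t$.

Suppose that $u\in C^\infty(\R,L^q)$ with $q\ge2^*$. The Neumann series gives $u\in L^\infty_{\rm loc}(\R,L^p)$ whenever $q\le p<\infty$ and $1/q-1/p<2/n$. After a cutoff in time, the dyadic time-frequency pieces of $u$ are bounded in $L^p$ and decay rapidly in $L^q$. By H\"older's inequality, $u\in C^\infty(\R,L^{p_1})$ for $q\le p_1<p$. Iterating, we reach every finite exponent. The equation then shows that $u$ is bounded on $\R^n$, locally uniformly in $t$.

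If $\kappa<2/(n-2)$, then $\|V_1\|_{n/2}\to0$ uniformly in $t\in\R$. All the bounds are then uniform, and the theorem follows.

\emph{Step 2.} Suppose that $u$ is unbounded. We show that $\alpha$ then has subcritical growth, which contradicts Step~1. Let $\tau_0=\|\rho(\cdot,0)\|_\infty$. By Fatou's lemma, for a.e.\ $x$,
\begin{equation}\label{mean}
\liminf_{T\to\infty}\frac1{T}\int_{-T}^T\rho(x,t)\,dt<\infty.
\end{equation}
Discard a null set of $x$ and consider those functions $\rho(x,\cdot)$ whose supremum exceeds $\tau_0+1$. They are admissible by \eqref{mean} and Lemma~\ref{inclusion}, since $w\circ\rho=\bar u\cdot Vu$. Their ranges contain $[\tau_0,\tau_0+1]$ and cover $[\tau_0,\infty)$. Apply Theorem~\ref{structure}. For type $0$, Lemmas~\ref{degree} and~\ref{inclusion} give $\deg W\le\deg R$, so $\alpha$ is bounded.

For the other types, each member is monotone near $\pm\infty$, hence bounded by \eqref{mean}. Since $R$ is unbounded on $\Lambda$, the type is $2$ and $\Lambda=\R$. After affine changes of variables, one member is $R(t^2)$, and $R$ decreases on $\R$. Let $\sigma>0$ be the exponential type of $R(t^2)$. By Lemma~\ref{inclusion}, the bounded function $W(t^2)$ has type at most $\sigma$. Now \eqref{PL} and the monotonicity of $R$ give
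\[
|W(-y^2)|\le Ke^{\sigma y},\qquad R(-y^2)\ge e^{(\sigma-o(1))y}\qquad(y\to+\infty).
\]
Thus $|\alpha(\tau)|\le\tau^{o(1)}$ as $\tau\to\infty$.
\end{proof}

Call a function of $x$ \emph{regular} if it is $C^1$ and its distributional Laplacian is continuous. By mollification, smooth functions of regular functions are regular and obey the usual chain rule. This also holds for Banach space valued functions.

For bounded $u$, elliptic estimates in \eqref{L} give $u\in L^\infty(\R,H^2\cap C^{1,1/2})$. Hence $x\mapsto u(x,\cdot)$ is a regular map into $\cB_I$, the map $x\mapsto(Vu)(x,\cdot)\in\cB_I$ is continuous, and $u(x,t)\to0$ as $|x|\to\infty$ for each $t$. We need two more elementary facts.

\begin{lemma}\label{tools}
Let $O,G\subset\R^n$ be open.
\begin{enumerate}
\item[(a)] If $\psi\in C(O,\cB_I)$ and $(L-c)\psi=0$ with a constant $c$, then $\psi$ is real-analytic in $x$.
\item[(b)] If $\psi\in C(O)\cap H^1_{\rm loc}(O)$ vanishes on $O\cap\p G$, then $\nabla(\one_G\psi)=\one_G\nabla\psi$ in $O$. If $\psi\in C^1(O)\cap H^2_{\rm loc}(O)$ and both $\psi$ and $\nabla\psi$ vanish there, then $\one_G\psi\in H^2_{\rm loc}(O)$ and $\Delta(\one_G\psi)=\one_G\Delta\psi$.
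\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $T=\lambda(\jj\p_t)-c$ is bounded on $\cB_I$, and $\sum_jy^{2j}T^j\psi(x)/(2j)!$ is harmonic in $(x,y)$.

(b) For real $\psi$ and $\eta>0$, the functions $(\pm\psi-\eta)_+$ vanish near $\p G$. Let $\eta\to0$ to get the first claim. Apply it twice to get the second.
\end{proof}

\subsection{Reduction to solitary waves}

\begin{theorem}\label{main}
Let $n\ge1$, $m\ge0$, and let $\alpha$ satisfy Assumptions~\ref{growth} and~\ref{nonlinear}. Let $u\in L^\infty(\R,H^1(\R^n))$ be a nonzero solution with compact spectrum of either equation in \eqref{eqns}.
\begin{enumerate}
\item[(i)] The solution is a solitary wave: $u(x,t)=\phi(x-vt)e^{-\jj\omega t}$.
\item[(ii)] Exclude the Klein--Gordon equation with $n=1$, $m=0$. If $v\ne0$, then up to a translation and a constant phase, $u$ is a Galilean (respectively, Lorentz) boost of $Q(x)e^{-\jj\omega_0t}$, where $\lambda(\omega_0)=0$ and
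\begin{equation}\label{Q}
\Delta Q=\alpha(Q^2)Q,\qquad Q\in L^2(\R^n)\ \text{is positive and radial},\qquad\supp\hat Q\ \text{is compact}.
\end{equation}
Conversely, every such boost is a solution with compact spectrum.
\item[(iii)] If \eqref{halfplane} holds, then $v=0$.
\end{enumerate}
For bounded $u$, the growth bound in Assumption~\ref{growth} is not needed.
\end{theorem}

By Theorem~\ref{bounded}, we may assume that $u$ is bounded. Put
\[
\Omega=\{x:\ \rho(x,\cdot)\text{ is not constant}\},\qquad Z=\R^n\setminus\Omega.
\]
The set $\Omega$ is open. Let $a(x)$ and $b(x)$ be the endpoints of $\spec u(x,\cdot)$. By the Titchmarsh theorem, $a(x)<b(x)$ on $\Omega$, while
\[
u(x,t)=u(x,0)e^{-\jj\omega(x)t},\qquad x\in Z.
\]
The frequency $\omega(x)$ is defined on $Z_1=\{x\in Z:u(x,0)\ne0\}$. It is locally constant there, since $x\mapsto u(x,\cdot)$ is continuous in the supremum norm.

Let $D$ be a component of $\Omega$. The functions $\rho(x,\cdot)$, $x\in D$, are admissible, and nearby points have overlapping ranges. So they form a linked family, and Theorem~\ref{structure} gives
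\begin{equation}\label{rep}
\rho=R(h),\qquad\rho V=W(h),\qquad h=h(x,t),\quad x\in D.
\end{equation}
We assign to $D$ the type of this family. Put $\eps=0$ for the Schr\"odinger equation and $\eps=1$ for the Klein--Gordon equation. The next two propositions are proved in Sections~\ref{sect-two} and~\ref{sect-zero}.

\begin{proposition}\label{type2}
Let $D$ have type $2$. Then $D=\R^n$, and $u$ has the form \eqref{wave} with $v=\beta/|\beta|^2$ for some $\beta\in\R^n\setminus\{0\}$. After a translation in $x$ and an affine change of the variable of $R$,
\begin{equation}\label{hform}
h=(t-\beta\cdot x)^2+\gamma|x_\perp|^2,\qquad\gamma=|\beta|^2-\eps,
\end{equation}
and $R$ decreases strictly to $0$ on $[0,\infty)$. Here $x_\perp$ is the component of $x$ orthogonal to $\beta$. If $n\ge2$, then $\gamma>0$.
\end{proposition}

\begin{proposition}\label{type0}
If $\Omega\ne\emptyset$, its components cannot all have type $0$.
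\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Suppose that $D$ has type $1$. Then $\rho(x,\R)=R(\R)$ for all $x\in D$. The oscillation of $\rho(x,\cdot)$ tends to zero at $\p D$, so $D=\R^n$. As $t\to\infty$,
\[
\rho(x,t)+\rho(x,-t)\to R(+\infty)+R(-\infty)>0
\]
for every $x$. By Fatou's lemma this contradicts $u\in L^\infty(\R,L^2)$.

In view of the two propositions, only the case $\Omega=\emptyset$ remains. Take $x_0\in Z_1$ and let $\psi=(\jj\p_t-\omega(x_0))u|_{t=0}$. Since $V$ does not depend on $t$, we have $|\Delta\psi|\le K|\psi|$. Also $\psi=0$ near $x_0$. An $H^2_{\rm loc}$ function on $\R^n$ with these two properties vanishes identically, by unique continuation \cite[\S17.2]{H}. Thus $u$ is a one-frequency wave.

(ii) We begin with an observation. Let $\varphi\in H^1\cap C^1$ have no zeros and solve $\Delta\varphi+q\varphi=0$, where $q$ is real and continuous, with a limit $q_\infty$ at infinity. Then $\varphi$ has constant phase and $q_\infty\le0$. Indeed, write $\varphi=|\varphi|e^{\jj\Theta}$. The field $|\varphi|^2\nabla\Theta$ is integrable and divergence free. Testing against $\arctan\Theta$ times expanding cutoffs gives $\nabla\Theta=0$. If $q_\infty>0$, we get a contradiction by testing the equation for $|\varphi|$ against the first Dirichlet eigenfunction of a large distant ball.

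If $v\ne0$, then $\Omega\ne\emptyset$, so Proposition~\ref{type2} applies, and $\phi$ has no zeros. For the Klein--Gordon equation we claim that $|v|<1$. For $n\ge2$ this is the inequality $\gamma>0$. For $n=1$ and $m>0$,
\[
(1-v^2)\phi''-2\jj\omega v\phi'+(\omega^2-m^2-V)\phi=0.
\]
If $|v|=1$, multiply by $\bar\phi$ and take the imaginary part. This gives $\omega=0$ and then $V\equiv-m^2$, although $V\to0$ at infinity. If $|v|>1$, then $\phi(x)e^{-\jj\omega vx/(1-v^2)}$ contradicts the observation, with $q_\infty=\omega^2/(v^2-1)^2+m^2/(v^2-1)>0$.

We may therefore pass to the rest frame, where the solution is $\varphi(x)e^{-\jj\omega_0t}$. By \eqref{hform}, $|\varphi|^2=R(\gamma|x|^2)$. By the observation, $\varphi$ is a constant phase times a positive radial function $Q$, and $\lambda(\omega_0)\le0$. Since $u$ has compact spectrum, $v\cdot\xi$ is bounded on $\supp\hat Q$. By radial symmetry, $\supp\hat Q$ is compact. If $\lambda(\omega_0)<0$, then $Q$ decays exponentially and $\hat Q$ is analytic, which is impossible. This proves \eqref{Q}. Conversely, the space-time Fourier transform of $Qe^{-\jj\omega_0t}$ has compact support, and boosts preserve this property.

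(iii) Suppose that $v\ne0$, so that Proposition~\ref{type2} applies. Factor the pair $(e^\xi,w(e^\xi))$ through $X=\C$ as in the proof of Theorem~\ref{structure}. We obtain a holomorphic function $H$ on $\Re\xi<\xi_0$ with $R(H(\xi))=e^\xi$. By \eqref{germ}, for large negative $\xi$ the value $H(\xi)$ is the positive root $s$ of $R(s)=e^\xi$. It tends to $+\infty$ as $\xi\to-\infty$.

If $H$ is injective, Koebe's growth theorem gives $H(\xi)\le K\xi^2$ as $\xi\to-\infty$. Then $R(t^2)\in\cB$ decays exponentially on $\R$. Its Fourier transform is analytic and compactly supported, a contradiction.

If $H(\xi_1)=H(\xi_2)$ with $\xi_1\ne\xi_2$, then $\xi_2-\xi_1\in2\pi\jj\mathbb Z$. This difference is a period of $H$, because $R'(H(\xi_1))\ne0$. Let $2\pi\jj N$ be the least period. Then $H(\xi)=H_1(e^{\xi/N})$, with $H_1$ injective in a punctured disc. Since $H_1$ is unbounded near $0$, it has a pole there. So $R(s)\to0$ as $s\to\infty$ in all directions, which is absurd.
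\end{proof}

\subsection{Components of type 2}\label{sect-two}

We prove Proposition~\ref{type2}. Two simple facts will be used repeatedly. First, a $C^1$ function on $\R^n$ that is bounded above and has gradient of constant length is constant. Second, a real function $\theta$ on a domain with $\Delta\theta$ and $|\nabla\theta|$ constant is affine, since $0=\Delta|\nabla\theta|^2=2|D^2\theta|^2$.

Write
\[
h(x,t)=A(x)(t-B(x))^2+C(x).
\]
Inverting $R$ at three noncritical values of $t$ shows that $A,B,C$ are regular. Since $A\ne0$, we may assume $A>0$. As $\rho$ is bounded, $R$ has a finite limit $\tau_\infty$ at $+\infty$. The oscillation of $\rho(x,\cdot)$ is $|R(C(x))-\tau_\infty|$, so
\begin{equation}\label{blowup}
C(x)\to+\infty\quad\text{as $x$ tends to a point of $\p D$}.
\end{equation}
Put $\Box=\Delta-\eps\p_t^2$ and $\langle f,g\rangle=\nabla f\cdot\nabla g-\eps f_tg_t$.

\medskip
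\emph{Step 1: separation of variables.}
Fix $x_*\in D$ and a small ball $O$ centered at $x_*$. By a time shift and an affine change of the variable of $R$, arrange that $h(x_*,t)=t^2$. Put $U=u(x_*,\cdot)$, $\nu_-=a(U)$, and $\nu_+=b(U)$. For $x\in O$, the function
\[
z=\sqrt h=\sqrt A\,(t-B)+O(1/t)
\]
is a holomorphic coordinate near $t=\infty$. Let $U_x(z)$, $|z|>z_0$, denote $u(x,\cdot)$ in this coordinate.

Since $U_xU_x^*=R(z^2)$, the zeros of $U_x$ lie in a fixed discrete set. By Hurwitz's theorem, the zeros and their multiplicities do not depend on $x$. Hence $U_x/U=e^{\jj S}$, where $S$ is continuous, single-valued and holomorphic in $z$, real, and zero for $x=x_*$.

The functions $\log|U_x|$ and $\log|U|$ are at most $K|z|$, and their circular means are convex in $\log|z|$. So the circular means of $|\Im S|$ are $O(|z|)$, and the Laurent series of $S$ has no powers above the first. Returning to the variable $t$,
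\begin{equation}\label{sep}
u=U(z)e^{\jj S},\qquad S=S_1(x)t+S_0(x)+O(1/t).
\end{equation}
By Cauchy's formula, $S$ and its Laurent coefficients are regular in $x$, and $\nabla$ and $\Delta$ may be applied termwise.

Let $F=W/R$. Substitute \eqref{sep} into \eqref{L} and continue analytically in $t$. This gives
\begin{equation}\label{master}
e_2U''+e_1U'+e_0U=F(z^2)U,
\end{equation}
where
\begin{gather*}
e_2=\langle z,z\rangle,\qquad
e_1=\Box z+\jj\big(2\langle z,S\rangle+(1-\eps)z_t\big),\\
e_0=\jj\Box S-\langle S,S\rangle-(1-\eps)S_t-\eps m^2.
\end{gather*}
The derivatives here are taken in the variables $(x,t)$. We then regard the $e_j$ as functions of $(x,z)$. They have poles of order at most two at $z=\infty$.

Consider any nontrivial relation $d_2U''+d_1U'+d_0U=0$ with coefficients meromorphic at infinity. Divide it by the highest power of $z$ that occurs and apply Lemma~\ref{sequence}. The limiting nonzero polynomial has the two roots $-\jj\nu_\pm$, so it has degree two. Therefore $d_2\not\equiv0$, and the relation has the form
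\begin{equation}\label{ode}
U''+pU'+qU=0,
\end{equation}
with $p,q$ holomorphic at infinity and with characteristic roots $-\jj\nu_\pm$ there. In particular, $U$ satisfies no nontrivial first-order relation of this kind.

\medskip
\emph{Step 2: the $e_j$ do not depend on $x\in O$.}
Suppose otherwise. Subtracting \eqref{master} at two points gives \eqref{ode}. By the theory of irregular singular points \cite[Chapter 7, \S\S1--2]{Olver}, this equation has a basis of solutions with
\[
U_\pm=z^{\mu_\pm}e^{-\jj\nu_\pm z}(1+o(1)),\qquad U_\pm'/U_\pm\to-\jj\nu_\pm
\qquad(z\to\infty,\ \Re z\ge0),
\]
and
\begin{equation}\label{p}
p=\jj(\nu_++\nu_-)-(\mu_++\mu_-)/z+O(z^{-2}).
\end{equation}
Write $U=c_+U_++c_-U_-$. Applying \eqref{PL} on the two imaginary half-axes gives $c_\pm\ne0$ and $\Re\mu_\pm\le0$. If $\Re\mu_+=\Re\mu_-$, then $|U|^2=R(z^2)$ oscillates as $z\to+\infty$, contrary to monotonicity.

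Hence one of the two terms dominates at infinity throughout the closed first quadrant or throughout the closed fourth quadrant. There $U'/U$ and $U''/U$ are bounded, so $F(z^2)=O(|z|^2)$ by \eqref{master}. The function $F(z^2)$ is even and real, so this bound holds for all large $z$. It is also bounded for large real $z$, because $V$ is bounded. Thus $F$ is holomorphic at infinity. Comparing \eqref{master} with \eqref{ode}, we obtain
\begin{equation}\label{e1e2}
e_1=pe_2\quad\text{for all }x\in O.
\end{equation}

Divide \eqref{master} by $z^2U$ and take limits along the sequences of Lemma~\ref{sequence}. The result is $|\nabla S_1-\nu_\pm\nabla\sqrt A|^2=0$. So $A=1$ and $S_1=0$ on $O$, and the $e_j$ are holomorphic at infinity. Now divide \eqref{master} by $U$ and take the same limits:
\[
\jj\Delta\theta_\pm-|\nabla\theta_\pm|^2+\lambda(\nu_\pm)=F(\infty),\qquad\theta_\pm=S_0+\nu_\pm B.
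\]
Thus $\theta_\pm$ are affine, and so is $B$. It follows that $\Box h$ does not depend on $t$, and that $e_2(x,\infty)=|\nabla B|^2-\eps$ does not depend on $x$.

For real $z$, the real part of \eqref{e1e2} gives
\[
\Box h=2z\Box z+2e_2=2(1+z\Re p)e_2.
\]
By \eqref{p}, $1+z\Re p\to1-\Re(\mu_++\mu_-)\ge1$ as $z\to+\infty$. Passing to this limit shows that $\Box h$ is constant on $O$. The same identity then shows that $e_2$ does not depend on $x$. So the relation obtained by subtraction was of first order, a contradiction.

\medskip
\emph{Step 3: the form of $h$.}
By Step~2, for large positive $t$ the quantities $\langle h,h\rangle=4z^2e_2$ and $\Box h=2z\Re e_1+2e_2$ are functions of $h$ alone on $O$. This property does not depend on the normalization in Step~1, so it holds throughout $D$. With $\zeta=\sqrt A(t-B)=\sqrt{h-C}$,
\[
\langle h,h\rangle=\big|\zeta^2\nabla\log A-2\zeta\sqrt A\,\nabla B+\nabla C\big|^2-4\eps A\zeta^2.
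\]
The part even in $\zeta$ is a polynomial $E(h)$ of degree at most two. The odd part has an expansion in half-integer powers of $h$. Hence each part is separately independent of $x$.

Setting $\zeta=0$ gives $|\nabla C|^2=E(C)\le K(1+C^2)$. By Gronwall's inequality and \eqref{blowup}, $D=\R^n$. Fatou's lemma now gives $\tau_\infty=0$. So $R$ is positive and decreasing on $\Lambda$, and $h(x,t)\to+\infty$ as $|x|\to\infty$.

The coefficient of $h^2$ in $E$ is $|\nabla\log A|^2$. Also, $A$ is bounded, because the exponential type of $\rho(x,\cdot)$ is a fixed positive multiple of $\sqrt{A(x)}$. So $A$ is constant, and we normalize $A=1$. Then
\begin{align*}
\langle h,h\rangle&=4(|\nabla B|^2-\eps)(h-C)+|\nabla C|^2-4\sqrt{h-C}\,\nabla B\cdot\nabla C,\\
\Box h&=2(|\nabla B|^2-\eps)+\Delta C-2\sqrt{h-C}\,\Delta B.
\end{align*}
Therefore $|\nabla B|$ and $\Delta B$ are constant, and $\nabla B=\beta$ is a constant vector. The odd part of the first line shows that $\beta\cdot\nabla C$ and $C\,\beta\cdot\nabla C$ are constant, whence $\beta\cdot\nabla C=0$. With $\gamma=|\beta|^2-\eps$, the functions $|\nabla C|^2-4\gamma C$ and $\Delta C$ are constant as well.

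Thus $C$ has at most quadratic growth and constant Laplacian, so it is a polynomial of degree at most two. The matrix $M$ of its quadratic part satisfies $M^2=\gamma M$. Since $C\to+\infty$ on $\beta^\perp$, we get $M=\gamma\,\mathrm{Id}$ on $\beta^\perp$, with $\gamma>0$ unless $\beta^\perp=\{0\}$. In either case $\beta\ne0$, and \eqref{hform} follows.

\medskip
\emph{Step 4: the phase.}
Return to the ball $O$. The coefficient of $z^2$ in $e_0$ is $-|\nabla S_1|^2$, so $|\nabla S_1|$ is constant. By \eqref{sep} and \eqref{PL}, $b(x)=b(x_*)-S_1(x)$. Hence $b(x)$ is a bounded $C^1$ function on $\R^n$ with gradient of constant length. It is constant, and $S_1=0$. Then $e_0(x,\infty)=\jj\Delta S_0-|\nabla S_0|^2-\eps m^2$, so $S_0$ is affine.

Let $v=\beta/|\beta|^2$ and $\mathcal D=\p_t+v\cdot\nabla$. Then $\mathcal Dh=0$. By Hurwitz's theorem, the zeros of $u(x+sv,\cdot+s)$ and their multiplicities do not depend on $s\in\R$. So $\mathcal Du/u$ is entire in $t$. By \eqref{sep} it equals $\jj v\cdot\nabla S_0+O(1/t)$ at infinity. Liouville's theorem gives $\mathcal Du=-\jj\omega u$, where $\omega\in\R$ is locally constant in $x$, hence constant. This is \eqref{wave}, and Proposition~\ref{type2} is proved.\qed

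\subsection{Components of type 0}\label{sect-zero}

Assume that $\Omega\ne\emptyset$ and that all its components have type $0$. We will see that the extreme frequencies of $u$ solve equations with constant coefficients. The constants may differ between components, since $\alpha$ may consist of many algebraic pieces. Most of the work lies in passing across $Z$.

Enlarge $\Omega$ by all open balls $N$ that meet $\Omega$ and are such that $V$ is constant on $N\times\R$. Call the components of the resulting open set \emph{cells}. If a component of $\Omega$ meets such a ball, then $W/R$ is constant for that component. Hence each cell $D$ is either \emph{flat}, meaning that $V$ is constant on $D\times\R$, or is a component of $\Omega$ with $W/R$ nonconstant. The boundary of a union of cells meets no cell, and so lies in $Z$.

\begin{lemma}\label{cells}
For each cell $D$ there are real numbers $a_D<b_D$, $c_D$, and $0<\delta_D\le(b_D-a_D)/2$ such that $a(x)=a_D$ and $b(x)=b_D$ a.e.\ in $D$, and
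\begin{equation}\label{gap}
\spec u(x,\cdot)\subset[a_D,b_D],\qquad
\spec\big((V-c_D)u\big)(x,\cdot)\subset[a_D+\delta_D,b_D-\delta_D]
\end{equation}
for all $x\in\overline D$. If $D$ is not flat, then $c_D=(W/R)(\infty)$ and $\delta_D=(b_D-a_D)/(2\deg R)$.
\end{lemma}

\begin{proof}
On a flat cell, every $u_\chi$ is analytic in $x$ by Lemma~\ref{tools}(a). It is therefore identically zero or nonzero a.e., and the claim follows with $c_D=V$.

Let $D$ not be flat, and put $d=\deg R$. By Lemmas~\ref{degree} and~\ref{inclusion}, $\deg W\le d$. So $c=(W/R)(\infty)$ is finite and $\deg(W-cR)\le d-1$. By Lemma~\ref{degree}, $(V-c)u(x,\cdot)$ has no spectrum above $b(x)-(b(x)-a(x))/d$ or below $a(x)+(b(x)-a(x))/d$.

The function $b(x)-a(x)$ is lower semicontinuous. So each point of $D$ lies in a ball $O\subset D$ on which this function is at least some $\sigma>0$. Let $b_O=\sup_Ob(x)$. If $\chi$ is supported above $b_O-\sigma/d$, then $(L-c)u_\chi=0$ in $O$, and $u_\chi$ is analytic there. Such $\chi$ with $u_\chi\not\equiv0$ in $O$ can be found with support arbitrarily close to $b_O$. Hence $b(x)=b_O$ a.e.\ in $O$. The same argument applies to $a(x)$. Connectedness gives $a_D$ and $b_D$, and continuity extends \eqref{gap} to $\overline D$.
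\end{proof}

\begin{lemma}\label{adjacent}
Let a $C^1$ hypersurface divide a connected open set $O$ into two nonempty open parts $O^\pm$ that lie in cells $D^\pm$. Then $a_{D^+}=a_{D^-}$ and $b_{D^+}=b_{D^-}$.
\end{lemma}

\begin{proof}
Suppose that $b_{D^+}>b_{D^-}$. Take $\chi$ equal to $1$ near $b_{D^+}$, with small support. Then $u_\chi=0$ in $O^-$, while $u_\chi\not\equiv0$ and $(L-c_{D^+})u_\chi=0$ in $O^+$. Since $Lu_\chi$ is continuous, this equation holds in all of $O$. This contradicts analyticity. The other cases are symmetric.
\end{proof}

Fix a pair $(a,b)$ that occurs as $(a_D,b_D)$, and let $G$ be the union of all cells with this pair.

\begin{lemma}\label{boundary}
One has $\omega(x)<b$ on $\p G\cap Z_1$. Moreover, let $E\subset G$ be a single cell, or a union of nonflat cells with common $R,W$. Then there is $\eta>0$ such that $\omega(x)\le b-\eta$ on $\p E\cap Z_1$.
\end{lemma}

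\begin{proof}
By \eqref{gap}, $\omega(x)\le b$ on $\p G\cap Z_1$. Suppose that $\omega(x_0)=b$ at such a point. Choose a ball $O$ about $x_0$ on which
\[
\|u(x,\cdot)-u(x_0,\cdot)\|_\infty<|u(x_0,0)|.
\]
For $x\in G\cap O$, apply \eqref{PL} to $e^{\jj bt}u(x,t)-u(x_0,0)$, whose spectrum lies in $(-\infty,0]$. It shows that $u(x,\cdot)$ has no zeros in $\Im t\ge0$. The real meromorphic function $V=(Vu)/u$ is then entire in $t$.

If $x$ lay in a nonflat cell, the rational function $W/R$ would have a pole $s_0\in\C$, being nonconstant and finite at infinity. Then $h(x,\cdot)-s_0$ would have no zeros, so it would be a single exponential. But its spectrum contains the two points $\pm b(h(x,\cdot))$. Hence all cells of $G$ that meet $O$ are flat.

Let $D$ be one of them, and put $\psi=(\jj\p_t-b)u$. For $x\in O$, we have $\psi(x,\cdot)=0$ exactly when $x\in Z$. Suppose that $\nabla\psi(x_1,\cdot)\ne0$ at some $x_1\in\p D\cap O$. Then near $x_1$ the set $Z$ lies in a $C^1$ hypersurface, one side of which is in $D$. By Lemma~\ref{adjacent}, the other side lies in a cell of $G$, which is flat. By continuity, $V$ is constant near $x_1$. Then $x_1$ belongs to a cell, a contradiction.

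So $\psi$ and $\nabla\psi$ vanish on $\p D\cap O$. By Lemma~\ref{tools}, $\one_D\psi$ is annihilated by $L-c_D$ and is analytic in $O$. It is not identically zero, so $D$ is dense in $O$. Then $V$ is constant on $O\times\R$ and $O\subset D$, contrary to $x_0\in\p G$. This proves the first claim.

On $\overline E$, \eqref{gap} holds with common constants $c,\delta$. If $x\in\p E\cap Z_1$ and $\omega(x)>b-\delta$, it follows that $\alpha(\rho(x,0))=c$. The positive roots of $\alpha=c$ in the closure of $\rho(E\times\R)$ are bounded below by some $\tau_1>0$. In the nonflat case this holds because they are finite in number, and in the flat case it follows from Assumption~\ref{nonlinear}. On the compact set $\{x\in Z:\rho(x,0)\ge\tau_1\}$, the locally constant function $\omega$ takes finitely many values. The second claim now follows from the first.
\end{proof}

The next lemma needs no assumption on the gradient along $\p G$.

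\begin{lemma}\label{glue}
Let $\psi\in C^1(\R^n)\cap H^2(\R^n)$ vanish on $\p G$ and at every $x$ with $\spec u(x,\cdot)\subset(-\infty,\frac{a+b}2]$. Then $\one_G\psi\in H^2(\R^n)$ and $\Delta(\one_G\psi)=\one_G\Delta\psi$.
\end{lemma}

\begin{proof}
Let $x_0\in\p G$ and $\nabla\psi(x_0)\ne0$. In a small neighborhood $O$ of $x_0$, the zeros of $\psi$ lie in a $C^1$ hypersurface $\Gamma$ that divides $O$ into two connected parts $O^\pm$. These parts do not meet $\p G$. So one of them, say $O^+$, lies in a cell $D\subset G$. We claim that $O^-\subset G$ too.

Take $\chi$ supported below $a+\delta_D$ and equal to $1$ near $a$. Then $u_\chi\not\equiv0$ and $(L-c_D)u_\chi=0$ in $O^+$. If $u_\chi$ and $\nabla u_\chi$ both vanished on $\Gamma$, then $\one_{O^+}u_\chi$ would be analytic in $O$ by Lemma~\ref{tools}, which is impossible. So either $u_\chi(x_1,\cdot)\ne0$ at some $x_1\in\Gamma$, or $u_\chi$ vanishes on $\Gamma$ and has nonzero normal derivative at some $x_1\in\Gamma$.

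In both cases $u_\chi(x,\cdot)\ne0$ for all $x\notin\Gamma$ near $x_1$. At these points also $\psi(x)\ne0$. So $u(x,\cdot)$ has spectrum on both sides of $(a+b)/2$, and $x\in\Omega$. Lemma~\ref{adjacent}, applied near $x_1$, shows that $O^-$ meets $G$. This proves the claim.

Let $G'$ be the open set of points that have a neighborhood in which $G$ has full measure. Then $G'\setminus G$ is a null set and $\p G'\subset\p G$. By the claim, $\nabla\psi=0$ on $\p G'$. Apply Lemma~\ref{tools}(b) to $G'$.
\end{proof}

\begin{lemma}\label{unbounded}
Every cell is unbounded.
\end{lemma}

\begin{proof}
Suppose that $D\subset G$ is a bounded cell. Its Dirichlet Laplacian has a basis of eigenfunctions, with eigenvalues $\mu_j\to\infty$. Take $\eta<\delta_D$ as in Lemma~\ref{boundary}, so small that $\lambda(\omega)\ne c_D+\mu_j$ for all $j$ and all $\omega\in J=(b-\eta,b)$. For $\chi\in C_c^\infty(J)$ we have $u_\chi(\cdot,t)\in H_0^1(D)$ and $(L-c_D)u_\chi=0$ in $D$. Expanding in eigenfunctions gives $u_\chi=0$ in $D$. Thus $b$ is an isolated point of $\spec u(x,\cdot)$ for a.e.\ $x\in D$.

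Along a sequence $T\to\infty$, the averages $T^{-1}\int_0^Te^{\jj bt}u(x,t)\,dt$ converge to some $\psi$ in $C^1_{\rm loc}$ and weakly in $H^2$. We have $\psi(x)=0$ if $b\notin\spec u(x,\cdot)$, and $\psi(x)\ne0$ if $b$ is an isolated point of this spectrum. By Lemmas~\ref{boundary} and~\ref{glue}, $\Psi=\one_G\psi$ is a nonzero element of $H^2(\R^n)$. By \eqref{gap}, $\Delta\psi=(c_{D'}-\lambda(b))\psi$ on each cell $D'\subset G$.

We now use Pohozaev's multiplier. For $Y\in C_c^\infty(\R^n,\R^n)$, Lemma~\ref{tools}(b) gives
\[
\Re\int_{D'}\Delta\psi\,\big(2Y\cdot\nabla\bar\psi+\bar\psi\operatorname{div}Y\big)
=(c_{D'}-\lambda(b))\int_{\R^n}\operatorname{div}\big(Y|\one_{D'}\psi|^2\big)=0.
\]
Sum over the cells of $G$ and integrate by parts on $\R^n$:
\[
2\Re\int\sum_{j,k}\p_jY_k\,\p_j\Psi\,\p_k\bar\Psi=\frac12\int|\Psi|^2\Delta\operatorname{div}Y.
\]
Take $Y=x\,\theta(x/r)$ with a cutoff $\theta$ equal to $1$ near $0$, and let $r\to\infty$. We get $\nabla\Psi=0$, a contradiction.
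\end{proof}

\begin{proof}[Proof of Proposition~\ref{type0}]
\emph{Step 1: a free wave inside $u$.}
By Lemma~\ref{unbounded}, for every cell $D$ the interval $\rho(D\times\R)$ contains some $(0,\tau_D)$. By Assumption~\ref{nonlinear}, no cell is flat. Also, all the functions $\rho(x,\cdot)$, $x\in\Omega$, form one linked family. So the polynomials $R,W$ are common to all cells, and the constants $c,\delta$ are common to all cells of $G$. Near $0$ we have $w=W\circ R^{-1}$, and $W\ne cR$. Hence
\begin{equation}\label{puiseux}
\alpha(\tau)-c=c_1\tau^{s}(1+o(1))\quad(\tau\to0+),\qquad c_1\ne0,\quad s\ge0\ \text{rational}.
\end{equation}

Take $\eta<\delta$ from Lemma~\ref{boundary} with $E=G$, and $\chi\in C_c^\infty(b-\eta,b+\eta)$ equal to $1$ near $b$. By Lemma~\ref{glue} and \eqref{gap},
\[
\Psi=\one_Gu_\chi\in L^\infty(\R,H^2(\R^n))
\]
is a nonzero continuous solution of $(L-c)\Psi=0$ on all of $\R^n\times\R$. It is not constant in time, since $\Delta$ has no $L^2$ eigenfunctions. Multiplying $\chi$ by a cutoff, we may assume that $\chi$ is supported in a compact interval not containing $0$, with $\Psi$ still nonzero. Then
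\[
\hat\Psi(\xi,t)=e^{-\jj\varpi(\xi)t}\hat\Psi(\xi,0),\qquad\lambda(\varpi(\xi))=c+|\xi|^2,
\]
where $\hat\Psi(\cdot,0)\in L^2$ has compact support, and $\varpi$ is real and smooth near this support. In particular, $\|\Psi(\cdot,t)\|_2$ is a positive constant.

\emph{Step 2: the case without dispersion.}
Suppose that $\eps=1$, $n=1$, and $c=-m^2$. Then $\Psi=\Psi_+(x-t)+\Psi_-(x+t)$, with $\Psi_\pm$ vanishing at infinity. By symmetry we may assume $\Psi_+\ne0$. Let $\p_\pm=\p_t\pm\p_x$ and $\mathcal G'=m^2+\alpha$. The equation gives $\p_-|\p_+u|^2=-\p_+\mathcal G(\rho)$. Hence
\[
f_T(y)=\frac1T\int_0^T|\p_+u|^2(y+t,t)\,dt
\]
satisfies $|f_T'|\le K/T$. Since $\int f_T\,dy\le K$, we get $f_T\to0$ uniformly.

We can therefore choose $t_k\to\infty$ so that $u(x+t_k,t+t_k)$ converges locally uniformly to a solution of the form $\varphi(x-t)$, with $\varphi\in H^1(\R)$. Then $(m^2+\alpha(|\varphi|^2))\varphi=0$. Since $\alpha(0)=0$, Assumption~\ref{nonlinear} forces $\varphi=0$. Thus $u_\chi(x+t_k,t_k)\to0$ for each $x$, and $\Psi_+=0$. This is a contradiction.

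\emph{Step 3: the dispersive case.}
In all other cases the Hessian of $\varpi$ has rank at least one everywhere. Stationary phase and approximation of $\hat\Psi(\cdot,0)$ in $L^1$ give $\|\Psi(\cdot,t)\|_\infty\to0$ as $t\to\infty$.

The integrals $\iint\rho(x,k+t)(1+t^2)^{-1}dt\,dx$, $k\in\mathbb N$, are bounded, while $\|\Psi(\cdot,k)\|_2$ is a positive constant. So there are points $x_k\in G$ such that
\[
\theta_k:=|\Psi(x_k,k)|>0,\qquad\int\frac{\rho(x_k,k+t)}{1+t^2}\,dt\le K\theta_k^2.
\]
Note that $\theta_k\to0$. Put $g_k(t)=u(x_k,k+t)/\theta_k$. These functions are reproduced by convolution with a fixed Schwartz function, so $|g_k(t)|+|g_k'(t)|\le K(1+|t|)$. A subsequence converges locally uniformly on $\R$ to some $g\in\cP$ with $|g_\chi(0)|=1$. Therefore $b(g)>b-\delta$.

By \eqref{puiseux}, $|\alpha(\tau)-c|\le K\tau^s$ on the range of $\rho$. Dominated convergence gives
\[
\frac{\alpha(\theta_k^2|g_k|^2)-c}{c_1\theta_k^{2s}}\,g_k\ \longrightarrow\ f:=|g|^{2s}g\quad\text{in }\mathscr S'(\R).
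\]
By \eqref{gap}, $f\in\cP$ and $b(f)\le b-\delta$. Write $s=j/l$ with integers $j\ge0$, $l\ge1$. Then $f^l=g^{l+j}(g^*)^j$, and the Titchmarsh theorem yields
\[
b(f)=b(g)+s\big(b(g)-a(g)\big)\ge b(g)>b-\delta.
\]
This contradiction proves Proposition~\ref{type0} and completes the proof of Theorem~\ref{main}.
\end{proof}

\appendix
\section{Moving solitary waves with compact spectrum}\label{sect-example}

\begin{proposition}
For each $n\ge1$ there is a bounded $\alpha\in C[0,\infty)\cap C^\infty(0,\infty)$ that satisfies Assumptions~\ref{growth} and~\ref{nonlinear} and for which \eqref{Q} has a solution. For $n=1$ one can take $\alpha\in C^\infty[0,\infty)$.
\end{proposition}

\begin{proof}
Let $k\ge0$ be an even Schwartz function on $\R$ with compact spectrum and integral $1$. Put
\[
g=k*(1+r^2)^{-1-n/2},\qquad Q(r)=\int_r^\infty s\,g(s)\,ds.
\]
The function $g\in\cB$ is even and positive. As $r\to+\infty$, it has an asymptotic expansion $r^{-n-2}(1+g_1r^{-2}+\cdots)$, which may be differentiated termwise. Hence $Q$ is an even entire function of exponential type, it decreases on $[0,\infty)$, and $Q\sim r^{-n}/n$. So $Q(|x|)$ belongs to $L^2(\R^n)$ and extends to an entire function of exponential type on $\C^n$. By the Paley--Wiener theorem, its Fourier transform has compact support.

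Since $dQ/d(r^2)=-g/2<0$, the formula
\[
\alpha\big(Q(r)^2\big)=\frac{\Delta Q}{Q}=-\frac{ng(r)+rg'(r)}{Q(r)}
\]
defines a smooth function on $(0,Q(0)^2]$. The right-hand side is asymptotic to $2n/r^2$. So $\alpha$ extends continuously by $\alpha(0)=0$, and it is positive for small $\tau>0$. Extend it beyond $Q(0)^2$ as a smooth bounded function.

For $n=1$, both $Q^2$ and $Q''/Q$ are smooth functions of $y=r^{-2}$ up to $y=0$, and $Q^2=y+O(y^2)$. So $\alpha$ is smooth at $0$.
\end{proof}

\begin{remark}
For this $\alpha$ and any $v\ne0$, the function
\[
u(x,t)=Q(|x-vt|)\,e^{\jj(v\cdot x/2-|v|^2t/4)}
\]
is a finite energy solution of the Schr\"odinger equation in \eqref{eqns}. Its spectrum is compact and is not a single point. Lorentz boosts of $Qe^{-\jj mt}$ play the same role for the Klein--Gordon equation. Thus smoothness of $\alpha$ cannot replace \eqref{halfplane} in Theorem~\ref{main}(iii).
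\end{remark}

\end{document}
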